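# The optimal complexity of low-rank convex optimization over the spectrahedron

Claude

*Autonomous unpublished manuscript*

## Abstract

We minimize an $L$-smooth convex function over the spectrahedron. We assume quadratic growth with constant $\mu$ and a unique minimizer of unknown rank $r$, and write $\kappa=L/\mu$. We give a deterministic Frank–Wolfe-type method that reaches accuracy $\varepsilon$ with
$$O\Big(\sqrt\kappa\log\frac{\mu}{\varepsilon}\Big)\ \text{gradients},\qquad O\Big(r\kappa+r\sqrt\kappa\log\frac{\mu}{r\varepsilon}\Big)\ \text{leading eigenvectors},\qquad\text{iterates of rank }O(r\kappa).$$
It needs no strict complementarity. The bounds do not depend on the dimension, on any eigengap, or on the smallest positive eigenvalue of the solution.

All three bounds are optimal up to absolute constants. The first two are optimal among deterministic methods. For the third, even randomized methods need exponentially many queries if their iterates have rank below a constant times $r\kappa$. The best previous linear rate of this kind used $O(\kappa\log(1/\varepsilon))$ gradients and $O(r\kappa\log(1/\varepsilon))$ eigenvectors, and required knowing $r$.

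## 1. Introduction

Let $\mathcal S_n=\{X\in\mathbb S^n: X\succeq0,\ \operatorname{tr}X=1\}$. The norm $\|\cdot\|$ is the Frobenius norm. We minimize a convex function $f$ whose gradient is $L$-Lipschitz on $\mathcal S_n$. The optimal value is $f^*$ and the optimal set is $\mathcal X^*$. We assume quadratic growth:
$$f(X)-f^*\ge\frac\mu2\operatorname{dist}(X,\mathcal X^*)^2\qquad(X\in\mathcal S_n),\tag{QG}$$
where $0<\mu\le L$. Put $\kappa=L/\mu$.

Projection onto $\mathcal S_n$ can require a full eigendecomposition. Frank–Wolfe methods use instead an *eigenvector call*, which returns one leading eigenvector of a symmetric matrix. Deflation gives the top $k$ eigenpairs in $k$ calls. When the solution has rank $r\ll n$, how many gradients and eigenvector calls are needed, and how low can the rank of the iterates be kept?

### 1.1 Previous results

In the table, $\lambda_*$ is the smallest positive eigenvalue of a minimizer. Strict complementarity (SC) means that the optimal gradient has a gap $\delta>0$ after its $r$ smallest eigenvalues. The quantity $\widetilde G$ bounds the spread of the spectrum of $\nabla f$. Constants are omitted, and $\ell=\log(1/\varepsilon)$.

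| Method | Iterations | Eigenvectors | Requires |
|---|---|---|---|
| Restarted accelerated gradient [13] | $\sqrt\kappa\,\ell$ | $n\sqrt\kappa\,\ell$ | |
| Frank–Wolfe [9] | $L/\varepsilon$ | $L/\varepsilon$ | |
| Gradient sliding [10] | $\sqrt\kappa\,\ell$ | $L/\varepsilon$ | strong convexity |
| Block Frank–Wolfe [1] | $\kappa\ell$ | $r\kappa\ell$ | $r$ known |
| Garber [7] | $\frac{r(L+\widetilde G)}{\mu\lambda_*}\ell$ | 3 per iteration | minimizers of equal rank |
| Qi, Wang and Zhang [15] | $\frac{\kappa}{\lambda_*^2}+\frac{\kappa L^2}{\delta^2}+(\kappa+\frac L\delta)\ell$ | $O(r)$ per iteration | SC |
| **This paper** | $\sqrt\kappa\,\ell$ | $r\kappa+r\sqrt\kappa\,\ell$ | unique minimizer (relaxed below) |

Earlier linear rates under SC appear in [3, 5]. The method of [7] needs no parameters. The method of [15], which prompted this work, identifies $r$ by thresholding eigenvalues. Garber [6] obtains accelerated sublinear rates with low-rank computations under complementarity conditions.

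Whether the $\kappa$ in the block Frank–Wolfe rate can be replaced by $\sqrt\kappa$ is discussed in [8]. That paper gives a negative answer in a general oracle model: $\Omega(\kappa)$ sparse projections are necessary for a polytope that is hidden from the algorithm. This leaves open the case of the spectrahedron, which the algorithm knows. We show that a cost of order $\kappa$ is unavoidable here too, but that it is paid only once.

### 1.2 New results

**Theorem 1 (upper bounds).** Assume (QG), and suppose that every minimizer has rank at most $r$. Let $0<\varepsilon\le\mu/(2r)$. The algorithm of Section 3 takes only $L$ and $\mu$ as parameters and has the following properties.

**(a)** It reaches $f(X)-f^*\le\varepsilon$ within $O(\sqrt\kappa\log\frac\mu\varepsilon)$ gradient evaluations and $O(r\kappa\log\frac{\mu}{r\varepsilon})$ eigenvector calls. All iterates are feasible and have rank $O(r\kappa)$.

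**(b)** If the minimizer is unique, the number of eigenvector calls is
$$O\Big(r\kappa+r\sqrt\kappa\log\frac{\mu}{r\varepsilon}\Big).$$
Moreover, the ranks $k$ of the updates satisfy $\sum(k-r)_+=O(r\kappa)$, summed over the entire infinite run.

**(c)** Suppose all minimizers have rank exactly $r$, and let $\lambda_*=\min_{X\in\mathcal X^*}\lambda_r(X)>0$. Then the number of eigenvector calls is
$$O\Big(r\kappa\log\frac{2}{r\lambda_*}+r\sqrt\kappa\log\frac{\mu}{r\varepsilon}\Big).$$
After $O(\sqrt\kappa\log(2\kappa/\lambda_*))$ iterations, every update has rank exactly $r$.

Part (c) identifies the rank in a time logarithmic in $1/\lambda_*$. The corresponding bound in [15] is $O(\kappa/\lambda_*^2)$.

For the lower bounds, a *method* queries points of $\mathcal S_n$ and receives the value and the full gradient of $f$. It may do unlimited computation, and it outputs a point of $\mathcal S_n$. We measure three costs:

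- $\mathsf G$, the number of queries;
- $\mathsf R$, the largest rank of a query or of the output;
- $\mathsf N$, the dimension of the sum of the ranges of all queries and the output.

Suppose a method starts at a rank-one matrix and adds at most one direction per computed eigenvector. Then it computes at least $\mathsf N-1$ eigenvectors. This covers our method and all those in the table, with any away, pairwise or corrective steps.

Let $\mathcal F$ be the class of $L$-smooth, $\mu$-strongly convex functions on $\mathcal S_n$ whose minimizer has rank at most $r$. Theorem 1(b) applies to every $f\in\mathcal F$.

**Theorem 2 (lower bounds).** Let $r\ge1$, $\kappa\ge160$ and $0<\varepsilon\le\mu/(32r)$. For all sufficiently large $n$, every deterministic method that achieves accuracy $\varepsilon$ on $\mathcal F$ has worst-case costs

**(a)** $\displaystyle \mathsf G\ge\frac{\sqrt\kappa}{52}\log\frac{\mu}{16\varepsilon}-1$;

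**(b)** $\displaystyle \mathsf N\ge\max\Big\{\frac{r\kappa}{56},\ \frac{r\sqrt\kappa}{52}\log\frac{\mu}{8r\varepsilon}\Big\}$, however many queries it makes.

**(c)** For every $n\ge r\kappa$ and every randomized method with $\mathsf R\le r\kappa/56$ and at most $\mathsf G$ queries, there is $f\in\mathcal F$ on which the method achieves accuracy $\mu/(3r)$ with probability at most $(\mathsf G+1)e^{-n/\kappa}$.

Thus one algorithm is optimal in all three costs at once. Part (c) also applies to every black-box method that works with a factorization $X=VV^\top$ having at most $r\kappa/56$ columns. A related barrier for sparse least squares, conditional on a complexity hypothesis, is proved in [11].

### 1.3 Ideas and credit

The outer iteration is the accelerated scheme of Auslender and Teboulle [2], restarted as in [13]. We replace its projection by a nonconvex spectral thresholding map. The scalar map is the reciprocal thresholding of Liu and Barber [12], which corresponds to a log-determinant penalty [4].

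The main new ingredient is Lemma 4. It shows that this map satisfies the projection inequality with an additional term that pays for every unit of rank above $r$. Its additive error is charged to the eigenvalues of the solution that lie near the current scale. We halve the scale at each restart, so each eigenvalue is charged $O(1)$ in total.

The lower bounds use resisting oracles in the manner of Nemirovski and Yudin [14]. The factor $r$ in the logarithmic term comes from bounding the degree of a determinant.

## 2. The thresholding map

Fix $0<\gamma\le1$. For $x\ge2\gamma$ let
$$\varphi(x)=\tfrac12\big(x+\sqrt{x^2-4\gamma^2}\big).$$
Thus $z=\varphi(x)$ is the solution $z\ge\gamma$ of $z+\gamma^2/z=x$. We have $\varphi(2\gamma)=\gamma$, and $\varphi(x+h)\ge\varphi(x)+h$ for $h\ge0$.

Let $M\in\mathbb S^n$ have eigenvalues $m_1\ge\dots\ge m_n$ and orthonormal eigenvectors $v_1,\dots,v_n$. Put
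$$s_k=\sum_{l\le k}\varphi(m_l-m_k+2\gamma).$$
Then $s_1=\gamma\le1$ and $s_{k+1}\ge s_k+\gamma$. Let $k$ be the largest index with $s_k\le1$. By continuity and monotonicity, there is a unique $\theta\le m_k-2\gamma$ with $\sum_{l\le k}\varphi(m_l-\theta)=1$. Define
$$\mathcal T_\gamma(M)=\sum_{l\le k}z_l\,v_lv_l^\top,\qquad z_l=\varphi(m_l-\theta),$$
and set $z_l=0$ for $l>k$. Ties among eigenvalues may be broken arbitrarily.

To evaluate $\mathcal T_\gamma$, compute eigenpairs one at a time until $s_{k+1}>1$ or none remain, and solve one scalar equation. This takes at most $k+1$ eigenvector calls.

**Lemma 3.** The matrix $Z=\mathcal T_\gamma(M)$ lies in $\mathcal S_n$ and has rank $k\le1/\gamma$. The numbers $d_l=m_l-z_l-\theta$ satisfy
$$z_l\ge\gamma\ \text{ and }\ d_l=\gamma^2/z_l\quad(l\le k),\qquad d_l<3\gamma\quad(l>k).$$

*Proof.* Only the last claim is not immediate from the definition. If $k<n$, then
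$$\sum_{l\le k}\varphi(m_l-m_{k+1}+3\gamma)\ \ge\ \gamma+\sum_{l\le k}\varphi(m_l-m_{k+1}+2\gamma)=s_{k+1}>1.$$
Hence $\theta>m_{k+1}-3\gamma$. ∎

For $U\in\mathcal S_n$ with positive eigenvalues $u_i$, and for a scale $\sigma>0$, define
$$\Gamma_U(\sigma)=\sum_i\min\{u_i/\sigma,\ \sigma/u_i\}.$$
This is a soft count of the eigenvalues of size about $\sigma$. If $\operatorname{rank}U\le r$, then
$$\Gamma_U(\sigma)\le r,\qquad \Gamma_U(1)\le1,\qquad\sum_{j\ge0}\Gamma_U(2^{-j})\le3r.\tag{1}$$
The last bound holds because $\sum_{j\in\mathbb Z}\min\{2^jx,(2^jx)^{-1}\}=x+2/x\le3$ for $x\in[1,2)$.

**Lemma 4 (key inequality).** Let $\sigma\ge\gamma$, $Z=\mathcal T_\gamma(M)$ and $k=\operatorname{rank}Z$. For every $U\in\mathcal S_n$ of rank at most $r$,
$$\langle M-Z,\,U-Z\rangle+\gamma^2(k-r)_+\ \le\ \frac\gamma\sigma\|Z-U\|^2+4\gamma\sigma\,\Gamma_U(\sigma).$$

*Proof.* We may assume $\operatorname{rank}U=r$. Write $U=\sum_{i\le r}u_ia_ia_i^\top$ with orthonormal $a_i$. Put $w_{il}=\langle a_i,v_l\rangle^2$ and $\eta=\gamma/\sigma$. We have $\sum_lw_{il}=1$ and $\sum_iw_{il}\le1$. Therefore
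$$\sum_{i\le r,\ l\le k}w_{il}\le\min\{r,k\},\qquad \|Z-U\|^2\ge\sum_{i,l}w_{il}(u_i-z_l)^2.\tag{2}$$
Since $\operatorname{tr}(U-Z)=0$ and $d_lz_l=\gamma^2$ for $l\le k$,
$$\langle M-Z,U-Z\rangle=\langle M-Z-\theta I,\,U-Z\rangle=\sum_{i,l}w_{il}u_id_l-\gamma^2k.\tag{3}$$
Using $k=\min\{r,k\}+(k-r)_+$, we obtain
$$\langle M-Z,U-Z\rangle+\gamma^2(k-r)_+-\eta\|Z-U\|^2\le\sum_{i,l}w_{il}c_{il},$$
where
$$c_{il}=u_id_l-\gamma^2\mathbf 1[l\le k]-\eta(u_i-z_l)^2.$$
Drop the indices. It suffices to prove $c\le4\gamma u$ and $uc\le4\gamma\sigma^2$. The first follows from $d\le3\gamma$. For the second, put $x=u/\sigma$ and consider three cases.

- If $z=0$, then $uc\le u^2(3\gamma-\eta u)=\gamma\sigma^2x^2(3-x)\le4\gamma\sigma^2$.
- If $0<z\le u/2$, then $d\le\gamma$. So $uc\le u^2(\gamma-\eta u/4)=\gamma\sigma^2x^2(1-x/4)\le\frac{64}{27}\gamma\sigma^2$.
- If $z>u/2$, then $z^2\ge\gamma u/2$. So
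$$c=\frac{\gamma^2}{z}(u-z)-\eta(u-z)^2\le\frac{\gamma^4}{4\eta z^2}\le\frac{\gamma^2\sigma}{2u}\le\frac{\gamma\sigma^2}{2u}.\qquad∎$$

## 3. The algorithm and the proof of Theorem 1

**Algorithm.** Let $T=\lceil8\sqrt\kappa\rceil$, and let $W_0\in\mathcal S_n$ have rank one. Phase $j=0,1,2,\dots$ runs as follows.

1. Set $\sigma_j=2^{-j}$, $\gamma_j=\sigma_j/(4T)$ and $X_0=Z_0=W_j$.
2. For $t=1,\dots,T$, with $\alpha_t=2/(t+1)$, compute
$$\begin{aligned}Y_t&=(1-\alpha_t)X_{t-1}+\alpha_tZ_{t-1},\\ M_t&=Z_{t-1}-\tfrac{t}{2L}\nabla f(Y_t),\\ Z_t&=\mathcal T_{\gamma_j}(M_t),\\ X_t&=(1-\alpha_t)X_{t-1}+\alpha_tZ_t.\end{aligned}$$
3. Set $W_{j+1}=X_T$.

We call $Z_t$ the *update* and write $k_{j,t}$ for its rank. The iterates $X_t,Y_t,Z_t$ all lie in $\mathcal S_n$. Each eigenvector call is made on a multiple of a gradient plus a matrix held in factored form.

Let $U_j$ be the minimizer nearest to $W_j$, and define
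$$\Gamma_j=\Gamma_{U_j}(\sigma_j),\qquad B_j=\frac{\|W_j-U_j\|^2}{\sigma_j^2}+2\Gamma_j.$$

**Lemma 5 (one phase).** In phase $j$,
$$f(W_{j+1})-f^*\le\frac\mu4\sigma_{j+1}^2B_j,\qquad\sum_{t=1}^T(k_{j,t}-r)_+\le16T^2B_j,\qquad\|Z_t-U_j\|^2\le2\sigma_j^2B_j.\tag{4}$$
Consequently,
$$B_{j+1}\le\tfrac12B_j+2\Gamma_{j+1}.\tag{5}$$

*Proof.* Drop the index $j$. Put $A_t=t(t+1)/(4L)$ and $e_t=(k_{t}-r)_+$, and define
$$\Phi_t=A_t\big(f(X_t)-f^*\big)+\tfrac12\|Z_t-U\|^2.$$
We have $X_t-Y_t=\alpha_t(Z_t-Z_{t-1})$. Apply smoothness at $Y_t$. The linearization of $f$ at $Y_t$ lies below $f$ at $X_{t-1}$ and at $U$, so
$$f(X_t)\le(1-\alpha_t)f(X_{t-1})+\alpha_tf^*+\alpha_t\langle\nabla f(Y_t),Z_t-U\rangle+\frac{L\alpha_t^2}{2}\|Z_t-Z_{t-1}\|^2.$$
Subtract $f^*$ and multiply by $A_t$. Note that $A_t(1-\alpha_t)=A_{t-1}$, $A_t\alpha_t=t/(2L)$ and $LA_t\alpha_t^2\le1$. Also,
$$\begin{aligned}\tfrac{t}{2L}\langle\nabla f(Y_t),Z_t-U\rangle={}&\langle M_t-Z_t,U-Z_t\rangle\\&+\tfrac12\big(\|Z_{t-1}-U\|^2-\|Z_t-U\|^2-\|Z_t-Z_{t-1}\|^2\big).\end{aligned}$$
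Together these give
$$\Phi_t\le\Phi_{t-1}+\langle M_t-Z_t,U-Z_t\rangle.\tag{6}$$

Apply Lemma 4 with $\gamma/\sigma=1/(4T)$, and use $\|Z_t-U\|^2\le2\Phi_t$. With $\rho=1-1/(2T)$, we get
$$\rho\,\Phi_t+\gamma^2e_t\le\Phi_{t-1}+\sigma^2\Gamma/T.$$
Multiply by $\rho^{t-1}$ and sum. Since $\rho^T\ge1/2$, for every $t\le T$,
$$\Phi_t+\gamma^2\sum_{s\le t}e_s\le2\Phi_0+2\sigma^2\Gamma=\sigma^2B.$$
This gives (4), because $A_T\ge16/\mu$, $\sigma_j^2=4\sigma_{j+1}^2$ and $\sigma^2/\gamma^2=16T^2$. Finally, (QG) and the first bound in (4) give $\|W_{j+1}-U_{j+1}\|^2\le\frac12\sigma_{j+1}^2B_j$, which is (5). ∎

**Proof of Theorem 1(a).** The diameter of $\mathcal S_n$ is at most $\sqrt2$, so $B_0\le4$. By (1) and (5), $B_j\le4r$ for all $j$. Hence
$$f(W_j)-f^*\le\mu r\,4^{-j}\qquad(j\ge1).$$
So $J=\lceil\frac12\log_2(\mu r/\varepsilon)\rceil$ phases suffice. Since $r\le\mu/\varepsilon$, they use $TJ=O(\sqrt\kappa\log(\mu/\varepsilon))$ gradients.

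Because $\alpha_1=1$, every iterate of phase $j$ is either $W_j$ or a convex combination of that phase's updates. By (4), these updates have total rank at most $rT+64rT^2$. This bounds the rank of $W_{j+1}$ as well, so every iterate has rank $O(r\kappa)$.

Call phase $j$ *early* if $2^j\le r$, and *late* otherwise. By Lemma 3, a step uses at most $2/\gamma_j=8T2^j$ eigenvector calls. The early phases therefore use at most $16rT^2$ calls in total.

Among phases $0,\dots,J-1$, at most $1+\frac12\log_2\frac{\mu}{r\varepsilon}$ are late. Each step uses at most $2r+(k_{j,t}-r)_+$ calls. By (4), the total number of calls is at most
$$16rT^2+2rT\Big(1+\tfrac12\log_2\frac{\mu}{r\varepsilon}\Big)+16T^2\sum_{\text{late }j<J}B_j.\tag{7}$$
Substituting $B_j\le4r$ completes (a).

**Proof of (b).** All the $U_j$ now coincide, so $\sum_j\Gamma_j\le3r$ by (1). By (5), each partial sum $S=\sum_{j\le m}B_j$ satisfies $S\le2+S/2+6r$. Hence $\sum_jB_j\le16r$. Substituting in (7) gives the bound on eigenvector calls. Substituting in (4) gives
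$$\sum_{j\ge0}\sum_{t=1}^T(k_{j,t}-r)_+\le256\,rT^2=O(r\kappa).$$

**Proof of (c).** Let $j_*=\lceil\log_2(1/\lambda_*)\rceil$. For $i\ge0$ we have $\Gamma_{j_*+i}\le r2^{-i}$. Induction with (5) gives
$$B_{j_*+i}\le(4+2i)\,r\,2^{-i}.\tag{8}$$
These terms sum to at most $12r$. There are at most $2+\log_2\frac1{r\lambda_*}$ late phases before $j_*$, and each has $B_j\le4r$. Now (7) gives the bound on eigenvector calls.

By (8), $16T^2B_j<1$ for all $j\ge j_*+C\log(2r\kappa)$, where $C$ is an absolute constant. In these phases, (4) gives both $k_{j,t}\le r$ and $\|Z_t-U_j\|\le\lambda_*/2$. Weyl's inequality yields $\lambda_r(Z_t)\ge\lambda_*/2$, so $k_{j,t}=r$. Since $r\le1/\lambda_*$, this holds after $O(\sqrt\kappa\log(2\kappa/\lambda_*))$ iterations. ∎

In these last phases, if $r<n$, Lemma 3 also gives
$$\lambda_r(M_t)-\lambda_{r+1}(M_t)\ge\lambda_*/2-3\gamma_j\ge\lambda_*/4.$$
So the eigenspace used in the update is well separated, even when strict complementarity fails.

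## 4. Extensions

### 4.1 The nuclear-norm ball

**Proposition 6.** Theorem 1 also holds over $\{X\in\mathbb R^{n_1\times n_2}:\|X\|_*\le1\}$, with singular values and leading singular pairs in place of eigenvalues and leading eigenvectors.

*Proof.* Take a singular value decomposition $M=\sum_lm_lp_lq_l^\top$. Let $k$ be the largest index with $s_k\le1$ and $m_k\ge2\gamma$. Let $\theta$ be the positive part of the root defined in Section 2. If no such index exists, put $k=\theta=0$. Set $z_l=\varphi(m_l-\theta)$ for $l\le k$, and $Z=\sum_{l\le k}z_lp_lq_l^\top$.

Then $\|Z\|_*\le1$, with equality if $\theta>0$. The bounds of Lemma 3 still hold. The only new case is $m_{k+1}<2\gamma$, and there $d_l<2\gamma$ for $l>k$.

For Lemma 4, pad the matrices with zeros to make them square, and complete the singular vectors of $M$ to orthonormal bases. For a singular value decomposition $U=\sum_iu_ia_ib_i^\top$, set
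$$w_{il}=\tfrac12\big(\langle a_i,p_l\rangle^2+\langle b_i,q_l\rangle^2\big)\ \ge\ \langle a_i,p_l\rangle\langle b_i,q_l\rangle.$$
The row and column sums are as before, and (2) holds. Since $\theta+d_l=m_l-z_l\ge0$,
$$\langle M-Z,U\rangle\le\theta+\sum_{i,l}w_{il}u_id_l,\qquad\langle M-Z,Z\rangle=\theta+\gamma^2k.$$
So (3) holds with "$\le$", which is all that was used. Starting from $W_0=0$ gives $B_0\le4$, and Section 3 is unchanged. ∎

This improves the rate of [1] in its original setting.

### 4.2 Inexact eigenvectors

**Proposition 7.** On $\mathcal S_n$, take $T=\lceil12\sqrt\kappa\rceil$. Suppose each step computes $Z_t=\mathcal T_{\gamma_j}(\widetilde M_t)$ for some symmetric $\widetilde M_t$ with $\|\widetilde M_t-M_t\|_{\rm op}\le\gamma_j/(2\sqrt T)$. Then the bounds of Theorem 1 on gradients, eigenvector calls and iterate rank still hold.

*Proof.* The matrix $U-Z_t$ has trace zero and at most $r$ positive eigenvalues. Hence $\|U-Z_t\|_*\le2\sqrt r\,\|U-Z_t\|$, and
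$$\langle M_t-\widetilde M_t,U-Z_t\rangle\le\frac1{4T}\|U-Z_t\|^2+r\gamma^2.$$
Insert this and Lemma 4 in (6). Repeat the summation with $\rho=1-1/T$, for which $\rho^T\ge1/4$. We obtain $\Phi_t+\gamma^2\sum_{s\le t}e_s\le\sigma_j^2B'_j$, where
$$B_j'=\frac{2\|W_j-U_j\|^2}{\sigma_j^2}+4\Gamma_j+\frac r{4T}.$$
Since $A_T\ge36/\mu$, (QG) gives $B'_{j+1}\le\frac12B'_j+4\Gamma_{j+1}+r/(4T)$. Thus $B'_j=O(r)$. The last term of this recurrence contributes at most $r/(2T)$ to each $B'_j$, and hence at most $8rT$ eigenvector calls per phase. The other terms are bounded as before. ∎

### 4.3 Unknown growth constant

The constant $\mu$ enters only through $T$. If it is unknown, run copies of the algorithm with $T=2^b$ for $b=1,2,\dots$. Give copy $b$ one oracle call every $b^2$ rounds, and keep the phase output with the least value. The copy with $8\sqrt\kappa\le2^b<16\sqrt\kappa$ satisfies Theorem 1. The total number of oracle calls is therefore within a factor $O(\log^2(2\kappa))$ of the eigenvector bounds in that theorem.

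## 5. Proof of Theorem 2

We may assume that a method obeys its cost bound whatever answers it receives, by stopping it just before any violation.

### 5.1 Rank $\Omega(r\kappa)$ is necessary

Let $k=\lfloor r\kappa/56\rfloor\ge r$ and $\tau=r/(8k)$. Then $7/\kappa\le\tau\le1/8$. For an orthogonal projector $P$ of rank $r$, write $s(X)=\langle P,X\rangle$ and define
$$h(X)=\tfrac12\|X\|^2-\tfrac1{2r}\big(s(X)-\tau\big)_+^2,\qquad \chi(X)=\frac{2-s(X)}{8k},$$
$$\psi(y)=\begin{cases}0,&y\le0,\\2ky^2,&0\le y\le\frac1{4k},\\y-\frac1{8k},&y\ge\frac1{4k}.\end{cases}$$
The hard function is
$$f_P=\frac\mu\tau\,g,\qquad g(X)=\chi(X)+\psi\big(h(X)-\chi(X)\big)+\frac\tau2\|X\|^2.$$

**The function $f_P$ belongs to $\mathcal F$.** Since $\|P\|^2=r$, the function $h$ is convex, $1$-smooth and nonnegative on all of $\mathbb S^n$. In particular, $\|\nabla h\|^2\le2h$. As $\psi$ is convex and nondecreasing and $\chi$ is affine, $g$ is $\tau$-strongly convex. Its gradient is
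$$\nabla g=\nabla\chi+\psi'(h-\chi)\,(\nabla h-\nabla\chi)+\tau X,\qquad\nabla\chi=-\tau P/r.$$
On $\mathcal S_n$ we have $\chi\le1/(4k)$. So wherever $0\le h-\chi\le1/(4k)$, we have $h\le1/(2k)$ and
$$\|\nabla h-\nabla\chi\|\le\frac1{\sqrt k}+\frac{\sqrt r}{8k}\le\frac9{8\sqrt k}.$$
Along any unit-speed segment in $\mathcal S_n$, the derivative of $\nabla g$ therefore has norm at most $4k\cdot\frac{81}{64k}+1+\tau<7$ almost everywhere. Hence $f_P$ is $\mu$-strongly convex and has smoothness constant at most $7\mu/\tau\le L$.

At $X^*=P/r$ we have $h\le\tau/r=\chi$. Thus $\nabla g(X^*)=-\tau P/r+\tau X^*=0$, and the minimizer is $X^*$, of rank $r$.

**Low-rank queries reveal nothing.** Call $X\in\mathcal S_n$ *blind* if $\operatorname{rank}X\le k$ and $s(X)\le\tau$. At a blind point, $h=\frac12\|X\|^2\ge1/(2k)$, so $h-\chi\ge1/(4k)$. The value and gradient of $f_P$ there agree with those of
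$$f_0(X)=\frac\mu\tau\Big(\frac{1+\tau}2\|X\|^2-\frac1{8k}\Big),$$
which does not depend on $P$. A blind point is also far from optimal:
$$f_P(X)-f_P(X^*)\ge\frac\mu2\cdot\frac{\langle P,X^*-X\rangle^2}{r}\ge\frac{\mu(1-\tau)^2}{2r}>\frac\mu{3r}.$$

**The first bound in (b).** Run a deterministic method with $\mathsf N\le k$ on $f_0$. The ranges of all its points lie in one subspace of dimension at most $k$. Choose $P$ orthogonal to this subspace. All the points are then blind, so the run on $f_P$ is identical, and it fails. Hence $\mathsf N\ge k+1>r\kappa/56$.

**Proof of (c).** Let $P$ be uniformly random. For a unit vector $v$, let $\beta=\|Pv\|^2$. The product of $\beta$ and an independent chi-squared variable with $n$ degrees of freedom is chi-squared with $r$ degrees of freedom. Conditional Jensen's inequality therefore gives $\mathbb E\,e^{n\beta/4}\le2^{r/2}$.

For fixed $X\in\mathcal S_n$, the variable $s(X)$ is a convex combination of variables distributed as $\beta$. By convexity, it obeys the same bound. For $n\ge r\kappa$, Markov's inequality gives
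$$\Pr[s(X)>\tau]\le2^{r/2}e^{-n\tau/4}\le e^{n/(2\kappa)-7n/(4\kappa)}\le e^{-n/\kappa}.$$

Fix the random seed of the method and run it on $f_0$. This produces at most $\mathsf G+1$ points of rank at most $k$, all independent of $P$. Except with probability $(\mathsf G+1)e^{-n/\kappa}$, they are all blind. In that case the run on $f_P$ is identical and fails. Averaging over the seed and then fixing a suitable $P$ proves (c). ∎

### 5.2 A direct-sum bound for matrix–vector products

**Lemma 8.** Let $0<a<b$ and $q=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}$. Let $n\ge r(N+2)+N$, and fix $E\in\mathbb R^{n\times r}$ with orthonormal columns. Consider a deterministic procedure that adaptively chooses at most $N$ vectors $y$ and receives $Hy$. There is a symmetric matrix $H$ such that:

1. its spectrum lies in $\{0\}\cup[a,b]$;
2. its kernel has an orthonormal basis $F\in\mathbb R^{n\times r}$ with $E^\top F=I_r/\sqrt2$;
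3. the orthogonal projector $P_V$ onto the span $V$ of the chosen vectors satisfies
$$\|(I-P_V)F\|^2\ge\frac r4\,q^{2N/r}.$$

*Proof.* **A scalar inequality.** The map $x(\zeta)=\frac{a+b}2-\frac{b-a}4(\zeta+\zeta^{-1})$ sends the unit circle onto $[a,b]$, and $x(q)=0$. Let $\omega$ be the image under this map of the Poisson probability measure at $q$. If $p$ is a polynomial of degree at most $N$, then $\zeta^Np(x(\zeta))$ is a polynomial in $\zeta$. Its modulus raised to the power $2/r$ is subharmonic. Therefore
$$\int|p|^{2/r}\,d\omega\ge q^{2N/r}|p(0)|^{2/r}.\tag{9}$$

**The model operator.** Let $\omega'$ be the $(N+1)$-point Gauss quadrature of $\omega$. It is a probability measure on $[a,b]$ that agrees with $\omega$ on polynomials of degree at most $2N+1$. Put $\nu=\frac12(\delta_0+\omega')$ and
$$\mathcal H=L^2(\nu;\mathbb R^r)\oplus\mathbb R^{n-r(N+2)}.$$
This space has dimension $n$. We call its second summand the *padding*, and note that it has dimension at least $N$. Vector polynomials of degree at most $N$ embed injectively in the first summand.

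Let $\bar H$ be multiplication by $x$ on the first summand and by $b$ on the padding. Let $\bar E$ have the constant functions $e_1,\dots,e_r$ as columns. Let $\bar F$ have the columns $\sqrt2\,\mathbf 1_{\{0\}}e_i$. Both systems are orthonormal, $\bar F$ spans $\ker\bar H$, and $\bar E^\top\bar F=I_r/\sqrt2$.

**The adversary.** We maintain a subspace $K\subseteq\mathbb R^n$ and a linear isometry $Q$ from $K$ onto $\mathcal W\oplus\Pi$. Here $\mathcal W$ is a space of $\mathbb R^r$-valued polynomials, and $\Pi$ is a subspace of the padding. Initially $K=\operatorname{range}E$ and $QE=\bar E$. A query $y$ is answered as follows.

- If $y\notin K$, add it to $K$. Extend $Q$ by sending the new orthogonal unit direction to a unit padding vector orthogonal to $\Pi$.
- Write $Qy=p+\pi$ with $p\in\mathcal W$ and $\pi\in\Pi$. If $xp\notin\mathcal W$, add it to $\mathcal W$. Then enlarge $K$ by a unit vector orthogonal to $K$, and let $Q$ send it to the new orthogonal unit direction of $\mathcal W$.
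- Answer $Q^{-1}(xp+b\pi)$.

After $t$ queries, the polynomials in $\mathcal W$ have degree at most $t$, and $\dim\Pi\le t$. So all these extensions are possible. At the end, extend $Q$ to an isometry $\mathbb R^n\to\mathcal H$, and set $H=Q^{-1}\bar HQ$ and $F=Q^{-1}\bar F$. All answers are consistent with $H$. Properties 1 and 2 hold, and $V\subseteq K$.

**The determinant.** We claim that after $t$ queries, every $r\times r$ polynomial matrix with columns in $\mathcal W$ has a determinant of degree at most $t$. This is clear for $t=0$.

After a query, each column has the form $p_i+c_i\,xp$, where $p_i$ and $p$ lie in the previous space and $c_i\in\mathbb R$. Expand the determinant by multilinearity. Terms containing $xp$ twice vanish. Every other term is a determinant from the previous space, multiplied by $1$ or by some $c_ix$. This proves the claim.

**Conclusion.** Write the projection of $\bar F$ onto $\mathcal W$ as $\sqrt2R(x)$, where $R$ is an $r\times r$ polynomial matrix. Since $\mathcal W$ contains the constants,
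$$R(0)=\bar F^\top P_{\mathcal W}\bar F\succeq\bar F^\top\bar E\bar E^\top\bar F=\tfrac12I_r.$$
Hence $\det R(0)\ge2^{-r}$. The columns of $\bar F$ vanish on $[a,b]$ and are orthogonal to the padding. Therefore
$$\|(I-P_V)F\|^2\ge\|\bar F-\sqrt2R\|_{\mathcal H}^2\ge\int\|R\|^2d\omega'=\int\|R\|^2d\omega\ge r\int|\det R|^{2/r}d\omega.$$
The last step is the arithmetic–geometric mean inequality for the squared singular values. Applying (9) to $\det R$ gives property 3. ∎

From now on take $a=20\mu$ and $b=L/2$. Then $b/a=\kappa/40\ge4$, and
$$\log\frac1q\le\frac{2}{\sqrt{b/a}-1}\le\frac4{\sqrt{b/a}}\le\frac{26}{\sqrt\kappa}.\tag{10}$$
It suffices to consider methods whose cost is below the claimed bound. So the dimension condition of Lemma 8 holds once $n$ is large enough.

### 5.3 The second bound in (b)

For $H,E,F$ as in Lemma 8, define the quadratic function
$$f(X)=\tfrac12\operatorname{tr}(XHX)+8\mu\Big\|E^\top XE-\tfrac1{2r}I_r\Big\|^2.$$
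It is nonnegative and vanishes at $X^*=FF^\top/r$, which has rank $r$. Its Hessian form is
$$\mathcal Q(\Delta)=\operatorname{tr}(\Delta H\Delta)+16\mu\|E^\top\Delta E\|^2\le L\|\Delta\|^2.$$

For strong convexity, write $\Delta=FSF^\top+\Delta'$ with $S=F^\top\Delta F$. Then
$$\|\Delta'\|^2\le2\|(I-FF^\top)\Delta\|^2\le\frac2a\operatorname{tr}(\Delta H\Delta),\qquad S=2E^\top(\Delta-\Delta')E.$$
It follows that
$$\|\Delta\|^2=\|S\|^2+\|\Delta'\|^2\le8\|E^\top\Delta E\|^2+9\|\Delta'\|^2\le\mathcal Q(\Delta)/\mu.$$
So $f\in\mathcal F$.

The value and gradient of $f$ at $X$ depend on $H$ only through $HX$. A method with $\mathsf N\le N$ can therefore be simulated with at most $N$ products $Hy$. To do so, keep a basis of the sum of the ranges of its points, including the output, and query each new basis vector. For the matrix $H$ supplied by Lemma 8, the output $\widehat X$ satisfies
$$f(\widehat X)-f^*\ge\frac\mu2\|(I-P_V)X^*\|^2=\frac{\mu}{2r^2}\|(I-P_V)F\|^2\ge\frac\mu{8r}\,q^{2N/r}.$$
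By (10), accuracy $\varepsilon$ requires $N\ge\frac{r\sqrt\kappa}{52}\log\frac\mu{8r\varepsilon}$. ∎

### 5.4 Proof of (a)

A single full-rank query would reveal $H$ in the last example, so we need another function. Use Lemma 8 with $r=1$ in dimension $n-1$. Now $E$ and $F$ are unit vectors. Define
$$g(w)=\tfrac12w^\top Hw+8\mu\Big(E^\top w-\tfrac1{2\sqrt2}\Big)^2,$$
which is minimized at $w=F/2$. If $w=cF+w'$ with $w'\perp F$, then $c=\sqrt2E^\top(w-w')$. Hence $\|w\|^2\le4(E^\top w)^2+5\|w'\|^2$, which gives $4\mu I\preceq\nabla^2g\preceq LI$.

For $X=\begin{pmatrix}x_0&w^\top\\w&Y\end{pmatrix}$, set
$$f(X)=g(w)-\mu\|w\|^2+\tfrac\mu2\big(x_0^2+\|Y\|^2\big).$$
Since $\|X\|^2=x_0^2+2\|w\|^2+\|Y\|^2$, this function is $\mu$-strongly convex and $L$-smooth.

Let $u_\pm=(1,\pm F)/\sqrt2$. Direct calculation gives $\nabla f(u_+u_+^\top)=\mu\,u_-u_-^\top$. This matrix is positive semidefinite and annihilates $u_+$. So $u_+u_+^\top$ is the minimizer over $\mathcal S_n$, and $f\in\mathcal F$.

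Each query to $f$ needs the single product $Hw$. Spend one more product on the block $\widehat w$ of the output. Lemma 8 with $N=\mathsf G+1$ gives
$$f(\widehat X)-f^*\ge\mu\|\widehat w-F/2\|^2\ge\frac\mu{16}\,q^{2(\mathsf G+1)}.$$
Together with (10), this proves (a) and completes the proof of Theorem 2. ∎

## 6. Scope and open questions

We count eigenvector calls, as in [1, 5, 7]. We do not determine the optimal number of matrix–vector products inside those calls. The two logarithmic lower bounds are proved for deterministic methods only. When the minimizer is not unique, our gradient and rank bounds remain optimal, but we do not know whether the eigenvector bound of Theorem 1(b) can still be attained.
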